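# Ramsey goodness of books by counting cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** The book $B_{k,n}$ is the $n$-vertex graph obtained by joining a $k$-clique to an independent set. Fox, He, and Wigderson proved that $r(K_p,B_{k,n})=(p-1)(n-1)+1$ for $n\ge 2^{k^{10p}}$. We give a half-page proof, valid for $n\ge 2^{k^{3p}}$. It applies Erdős's box lemma once, to the cliques that have few common neighbors.

The same authors showed that $K_p$ can be replaced by certain complete $p$-partite graphs with one part of linear size. We reprove this too, with a better bound. A double count takes the place of all the removal and stability theorems in their argument.

## 1 Introduction

The *Ramsey number* $r(G,H)$ is the least $N$ for which there is no $G$-free graph on $N$ vertices with an $H$-free complement. If $H$ is connected and has $n$ vertices, and $G$ has chromatic number $p$, then the complete $(p-1)$-partite graph with parts of size $n-1$ shows that
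$$r(G,H)\ge (p-1)(n-1)+1. \tag{1}$$
Following Burr and Erdős [1], we call $H$ *$p$-good* if equality holds for $G=K_p$. The basic examples are trees, by a theorem of Chvátal [2].

The *book* $B_{k,n}$ is formed by joining every vertex of a $K_k$ to every vertex of an independent set of size $n-k$. Nikiforov and Rousseau [11] showed with the regularity lemma that large books are $p$-good. Fox, He, and Wigderson [6] found a proof without regularity, which works for $n\ge 2^{k^{10p}}$. Our first aim is a simpler proof of their theorem.

**Theorem 1.1.** *Let $k,p\ge2$ and $n\ge 2^{k^{3p}}$. Then $r(K_p,B_{k,n})=(p-1)(n-1)+1$.*

The proof in [6] grows an induced complete multipartite subgraph one part at a time. Each round sorts the vertices by their degrees to the existing parts, looks for a book, and otherwise shrinks all the parts and applies Ramsey's theorem. Our proof has no rounds. We find at most $p-1$ independent $k$-sets simultaneously, and a union bound shows that one of them is the $K_k$ of a large book in the complement. The smaller constant in the exponent is incidental.

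The other main result of [6] allows both graphs to grow with $n$.

**Theorem 1.2.** *Let $k,p,t\ge2$ and $\delta=2^{-t^p(3k)^{p^2}}$. Let $G$ be a complete $p$-partite graph with part sizes $1\le a_1\le\dots\le a_p$, where $a_{p-1}\le t$ and $a_p\le\delta n$. Then $r(G,B_{k,n})=(p-1)(n-1)+a_1$ exactly when $a_1=a_2=1$.*

Since $3k\le t^{2k}$, this $\delta$ exceeds the value $2^{-t^{1000k^2p^2}}$ in [6]. The proof there adds four tools to the embedding argument: a minimum-degree removal lemma, Füredi's stability theorem, a variant of the Andrásfai–Erdős–Sós theorem, and a bound on the number of low-degree vertices. The extensions by Fan and Lin [5] and by Huang, Lin, and Niu [7] also go through stability. For related results without regularity, see Liu and Li [9].

We need none of these tools, because we never determine the global structure of the host graph. Apart from Jensen's and Markov's inequalities, the only result we quote is the Erdős–Szekeres bound [4]
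$$r(K_p,K_m)\le\binom{m+p-2}{p-1}\le m^{p-1}. \tag{2}$$

**Organization.** Section 2 contains the box lemma and the proof of Theorem 1.1. Section 3 proves Theorem 1.2, using only the box lemma from Section 2. Section 4 mentions two questions that our method does not settle.

**Notation and terminology.** Throughout, $\Gamma$ is a graph with vertex set $V$, and $N=|V|$. A *$j$-clique* is an ordered $j$-tuple of pairwise adjacent vertices. The *density* of a subset $E$ of a finite set $X$ is $|E|/|X|$, and $c_j$ is the density of the $j$-cliques in $V^j$. We write $K_p(a_1,\dots,a_p)$ for the complete $p$-partite graph with the given part sizes. Logarithms are binary.

A vertex *misses* a set $Q$ if it has no neighbor in $Q$. An independent set is missed by its own vertices, so $\overline\Gamma$ is $B_{k,n}$-free if and only if
$$\text{every independent $k$-set of $\Gamma$ is missed by at most $n-1$ vertices.} \tag{$*$}$$

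## 2 Books are $p$-good

The idea is as follows. Since $c_1=1$ and $c_p=0$, the clique densities must drop sharply at some index $j$, and then many $j$-cliques have few common neighbors. Among these cliques we find a product $Q_1\times\dots\times Q_j$ of independent $k$-sets. Each vertex either misses some $Q_i$ or is a common neighbor of a clique in the product. There turn out to be too few vertices of these two kinds to fill $V$.

Comparing consecutive clique counts is an old device, found for example in Moon and Moser [10]. The lemma that supplies the product is Erdős's extension [3] of the Kővári–Sós–Turán argument [8]. We include the standard proof.

**Lemma 2.1** (Box lemma). *Let $X_1,\dots,X_j$ be sets of size $m$, and let $E\subseteq X_1\times\dots\times X_j$ have density at least $\gamma$.*

*(a) For each $i$, let $L_i$ be a list of $k_i\ge1$ uniformly random elements of $X_i$, all chosen independently. Then $L_1\times\dots\times L_j\subseteq E$ with probability at least $\gamma^{k_1\cdots k_j}$.*

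*(b) If $k\ge1$ and $b=\gamma^{k^{j-1}}m-jk^2$ is positive, then $E$ contains a product $Q_1\times\dots\times Q_j$ with $|Q_i|=k$ for $i<j$ and $|Q_j|\ge b$.*

*Proof.* Call the event in (a) success. When every list has length one, success has probability at least $\gamma$. Now lengthen the lists one at a time. Just before lengthening $L_i$, let $Y$ be the conditional probability of success given the other lists. Lengthening $L_i$ changes the success probability from $\mathbb E Y$ to $\mathbb E[Y^{k_i}]\ge(\mathbb EY)^{k_i}$. This proves (a).

For (b), use lengths $k,\dots,k,1$. Some list has a repeated entry with probability at most $jk^2/m$, so success without repetition has probability at least $b/m$. Fix the first $j-1$ lists so that the conditional probability of this event is at least $b/m$. Let $Q_j$ be the set of successful choices for the last entry. ∎

*Proof of Theorem 1.1.* By (1), it suffices to rule out a $K_p$-free graph $\Gamma$ on $N=(p-1)(n-1)+1$ vertices that satisfies $(*)$. Put
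$$\varepsilon=k^{-2p},\qquad \gamma=\varepsilon^p,\qquad m=\gamma^{-2k^{p-2}}.$$
Then $\sqrt m\ge1/\gamma\ge pk^2$. Also $N\ge m^p$, since $2p^3\le4^p\le k^{2p}$ gives $\log(m^p)=2p^3\cdot k^{p-2}\cdot2\log k\le k^{3p}$.

Let $j\ge1$ be the least index with $c_{j+1}\le\varepsilon c_j$. Then $j\le p-1$ because $c_p=0$, and $c_j\ge\varepsilon^{j-1}$ by minimality. On average, a $j$-clique has $c_{j+1}N/c_j\le\varepsilon N$ common neighbors. Hence the set $E$ of $j$-cliques with at most $2\varepsilon N$ common neighbors has density at least $c_j/2\ge2\gamma$ in $V^j$.

Using (2), remove disjoint independent $m$-sets from $V$ until fewer than $m^{p-1}\le N/m$ vertices are left. The tuples that contain a leftover vertex have density at most $j/m\le\gamma$. The other tuples are partitioned into products $X_1\times\dots\times X_j$ of removed sets, so $E$ has density at least $\gamma$ in one such product. Since $\gamma^{k^{j-1}}m-jk^2\ge\sqrt m-jk^2\ge k$, Lemma 2.1(b) gives independent $k$-sets $Q_1,\dots,Q_j$ with $Q_1\times\dots\times Q_j\subseteq E$.

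Let $A$ be the set of vertices with a neighbor in every $Q_i$. By $(*)$,
$$N\le j(n-1)+|A|.$$
Each vertex of $A$ is a common neighbor of one of the $k^j$ cliques in $Q_1\times\dots\times Q_j$. If $j=p-1$, then $A$ is empty, as $\Gamma$ is $K_p$-free. If $j\le p-2$, then $|A|\le2k^j\varepsilon N\le N/p<n$. In both cases $N\le(p-1)(n-1)$, a contradiction. ∎

When $j=p-1$, the last paragraph is the observation made in [6, Lemma 2.2]. Choosing the product inside $E$ makes the same observation work for every $j$.

## 3 Proof of Theorem 1.2

Let $G=K_p(a_1,\dots,a_p)$, where $1\le a_1\le\dots\le a_{p-1}\le t$ and $1\le a_p\le\delta n$. In particular, $n\ge1/\delta$. We prove two statements, neither of which requires the last part to be the largest.

(i) If $a_1=a_2=1$, then $r(G,B_{k,n})=(p-1)(n-1)+1$.

(ii) If $a_2\ge2$ and $a_p\ge2$, then $r(G,B_{k,n})>(p-1)(n-1)+a_1$.

Together they imply Theorem 1.2. The condition $a_p\ge2$ is implicit in [6]. It is needed because $K_3(1,2,1)$ and $K_3(1,1,2)$ are the same graph.

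We dispose of (ii) first. The construction is that of [6], with a standard Sidon-set graph in place of a random regular graph.

*Proof of (ii).* Let $a=a_1$ and $h=\lfloor(n+a-1)/2\rfloor\ge2^a$. Take two copies of $\mathbb Z_h$, and join $x$ in the first to $y$ in the second when $y-x\in\{2^0,\dots,2^{a-1}\}$. This graph is $a$-regular. It has no $C_4$, because a sum of two of these powers determines the summands up to order, even modulo $h$. Add an isolated vertex if necessary to obtain a graph $\Gamma_0$ on $n+a-1$ vertices.

Let $\Gamma$ be the join of $\Gamma_0$ and $p-2$ independent sets of size $n-1$. It has $(p-1)(n-1)+a$ vertices. All but at most one of them have degree $n-2$ in $\overline\Gamma$, so $\overline\Gamma$ is $B_{k,n}$-free.

In a copy of $G$ in $\Gamma$, each of the $p-2$ independent sets meets at most one part, so two parts lie within $\Gamma_0$. For $a\ge2$ this gives a $C_4$ in $\Gamma_0$, and for $a=1$ it gives a vertex of degree at least $2$ in $\Gamma_0$. Both are impossible. ∎

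For (i), we find an edge that lies in many copies of $K_p$. The next statement is an explicit form of the book case of Nikiforov and Rousseau's theorem on joints [12, Theorem 2.1], which they proved with the regularity lemma.

**Theorem 3.1.** *Let $k\ge2$, $p\ge3$, $\eta=2^{-(3k)^{p^2}}$ and $n\ge1/\eta$. If $\Gamma$ has $N=(p-1)(n-1)+1$ vertices and satisfies $(*)$, then the common neighborhood of some edge contains at least $\eta N^{p-2}$ $(p-2)$-cliques.*

In the next two subsections, $\Gamma$ satisfies these hypotheses and $s=3k$.

### 3.1 A double count

A *$j$-frame* is a $j\times s$ array of distinct vertices in which two entries are adjacent exactly when they lie in different rows. Let $f_j$ be the density of the $j$-frames in $V^{js}$. For an array $F$, possibly with some blank entries, let $A(F)$ be the set of vertices with a neighbor in every row of $F$.

The first step below uses the fact that a vertex with few neighbors in two rows is counted for both. This idea also appears at the end of the proof in [6], where it is applied to a partition of almost all of $V$.

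**Lemma 3.2.** *If the common neighborhood of every edge contains at most $\eta N^{p-2}$ $(p-2)$-cliques, then $f_{p-1}\le4ps^{p-2}\eta$.*

*Proof.* Let $F$ be a $(p-1)$-frame. Let $A^*(F)$ consist of those vertices of $A(F)$ that have at least two neighbors in each of at least $p-2$ rows.

Split every row into three independent $k$-sets, called blocks. A vertex outside $A(F)$ misses at least three blocks. A vertex of $A(F)\setminus A^*(F)$ has exactly one neighbor in each of two rows, so it misses at least four blocks. Summing $(*)$ over all blocks gives
$$3\bigl(N-|A(F)|\bigr)+4\bigl(|A(F)|-|A^*(F)|\bigr)\le3(p-1)(n-1)<3N.$$
Therefore
$$|A^*(F)|>|A(F)|/4. \tag{3}$$
In particular, $A^*(F)$ and $A(F)$ are nonempty.

For each $v\in A^*(F)$, choose $p-2$ rows that each contain at least two neighbors of $v$, and erase one neighbor of $v$ from each. The resulting array $F'$ satisfies
$$v\in A(F')\subseteq A(F). \tag{4}$$

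Any given pair $(F',v)$ arises from at most $\eta N^{p-2}$ frames. Indeed, fix a neighbor $w$ of $v$ in the intact row of $F'$. The erased entries must form a $(p-2)$-clique in the common neighborhood of the edge $vw$.

There are at most $ps^{p-2}N^{(p-1)s-(p-2)}$ possible arrays $F'$, as we see by choosing the blank positions and then the remaining entries. By (3) and (4),
$$\frac{f_{p-1}N^{(p-1)s}}4\le\sum_F\sum_{v\in A^*(F)}\frac1{|A(F)|}\le\sum_{F'}\sum_{v\in A(F')}\frac{\eta N^{p-2}}{|A(F')|}\le ps^{p-2}\eta N^{(p-1)s}.\qquad∎$$

### 3.2 An edge in many cliques

As in Section 2, we work at an index where the clique densities drop.

*Proof of Theorem 3.1.* Suppose that no edge is as claimed. Then $c_p<\eta=2^{-s^{p^2}}$. Since $c_1=1$, there is some $1\le j\le p-1$ with
$$c_j\ge2^{-s^{pj}}\qquad\text{and}\qquad c_{j+1}<\theta:=2^{-s^{p(j+1)}}.$$
Note that $1/N\le\eta\le\theta$. We estimate $f_j$ from both sides.

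Choose a uniformly random $j\times s$ array of vertices. Apply Lemma 2.1(a) to the set of $j$-cliques. With probability at least $c_j^{s^j}\ge\sqrt\theta$, any two entries in different rows are adjacent. If such an array is not a frame, then two entries of one row are equal or adjacent. If they are adjacent, they form a $(j+1)$-clique with the first entries of the other rows. A union bound gives
$$f_j\ge\sqrt\theta-j\binom s2\Bigl(\frac1N+c_{j+1}\Bigr)\ge\sqrt\theta-ps^2\theta. \tag{5}$$

In the other direction, we claim that
$$f_j\le4ps^{p-2}\theta. \tag{6}$$
For $j=p-1$ this follows from Lemma 3.2. For $j\le p-2$, condition $(*)$ shows that every $j$-frame $F$ has $|A(F)|\ge N-j(n-1)\ge n>N/p$. So a random array $F$ and an independently chosen random vertex $v$ satisfy $v\in A(F)$, with $F$ a frame, with probability at least $f_j/p$. In that event, $v$ forms a $(j+1)$-clique with one of the $s^j$ selections of an entry from each row. Hence $f_j/p\le s^jc_{j+1}$, which gives (6).

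Combining (5) and (6), we get $\theta^{-1/2}\le ps^2+4ps^{p-2}\le s^{2p}$. But $\theta^{-1/2}\ge2^{s^{2p}/2}>s^{2p}$, a contradiction. ∎

### 3.3 Proof of (i)

The lower bound is (1). If $p=2$, then $G=K_2$ and the upper bound is trivial. So let $p\ge3$, and let $\Gamma$ be a graph on $N=(p-1)(n-1)+1$ vertices that satisfies $(*)$. We must find $G$ in $\Gamma$.

We have $\delta=\eta^{t^p}$, so $N\ge n\ge1/\delta\ge1/\eta$. By Theorem 3.1, there is an edge $vw$ such that the $(p-2)$-cliques in its common neighborhood form a set $E\subseteq V^{p-2}$ of density at least $\eta$. Since $\delta N\ge1$ and $\delta^{-1/2}\ge pt^2+1$,
$$\eta^{t^{p-3}}N-pt^2\ge\sqrt\delta\,N-pt^2\ge\delta N\ge a_p.$$
Lemma 2.1(b), with $t$ in place of $k$, now gives a product $Q_1\times\dots\times Q_{p-2}\subseteq E$ whose last factor has size at least $a_p$ and whose other factors have size $t$.

By the definition of $E$, the sets $\{v\},\{w\},Q_1,\dots,Q_{p-2}$ are pairwise disjoint and completely joined to one another. Their union therefore contains a copy of $G$. ∎

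## 4 Concluding remarks

**The size of $n$.** The proof of Theorem 1.1 uses only that $n\ge m^p=k^{4p^3k^{p-2}}$. For fixed $p$, every loss in it is polynomial except the one from Lemma 2.1. Fox, He, and Wigderson [6] ask whether the true threshold is polynomial or exponential in $k$. Our argument does not decide this.

**Other sparse graphs.** The theorem of Nikiforov and Rousseau [12] covers degenerate graphs with small separators, and [6] asks for a proof of it without regularity. We have relied on the fact that excluding a book is equivalent to the counting condition $(*)$. It would be interesting to know whether Lemma 3.2 has an analogue for that larger class.
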